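\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[Random extensions of local fields]{Deciding the Theory of Random Algebraic Extensions of a Local Field}
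\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be $\Q_p$ or $\Fp((t))$. We show that, for every $e$, the set of sentences true in the fixed field of almost every $e$-tuple of automorphisms of $\bar F$ is decidable. The proof rests on a Galois-equivariant embedding theorem for a class of henselian fields with defect. We also determine the absolute Galois groups of almost all of these fields that are infinite over $F$.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles the decision problem for the fixed fields of random automorphisms over $\Q_p$ and $\Fp((t))$. For a field $F$ with absolute Galois group $G$ and a tuple $\sigma\in G^e$, write $\bar F(\sigma)$ for the fixed field of $\sigma$ in the algebraic closure $\bar F$. Building on Ax's work on finite fields \cite{Ax}, Jarden and Kiehne \cite{JKi} proved that the set of sentences true in $\bar\Q(\sigma)$ for Haar almost all $\sigma$ is decidable. Their theorem has been extended in several directions, notably to fields of totally $S$-adic numbers; see \cite[Chapter 20]{FJ} and \cite{Fe}. These results use Hilbert's irreducibility theorem, which makes the fixed fields satisfy a local-global principle and makes $\sigma$ a free generating tuple \cite{Ja}.

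To our knowledge, the problem has remained open over local fields. There the fixed fields are henselian and their Galois groups are solvable, so the global arguments do not apply. For $e=1$ the fixed fields are almost surely tame, and Kuhlmann's theory \cite{Ku16} is available. For $e\geq 2$, almost all of those that are infinite over $F$ have immediate Galois extensions of degree $p$ (Example \ref{E:defect}). Their completions are perfectoid. The Ax--Kochen/Ershov principles of Jahnke--Kartas \cite{JKa} and Jahnke--Ketelsen--Vermeulen \cite{JKV} (see also \cite{JS}) reduce questions about such fields to a truncated valuation ring. They do not decide the theory of that ring.

From now on $F=\Q_p$ and $\varpi=p$, or $F=\Fp((t))$ and $\varpi=t$. We use the language of valued fields with a constant for $\varpi$. Definition \ref{D:Te} gives an explicit theory $T_e$, and we prove:

\begin{introtheorem}\label{T:A}
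Let $e\geq 1$.
\begin{enumerate}
\item A sentence holds in almost all of the fields $\bar F(\sigma)$, $\sigma\in G^e$, that are infinite over $F$ if and only if it follows from $T_e$.
\item The theory $T_e$ is decidable.
\item The set of sentences true in $\bar F(\sigma)$ for almost all $\sigma\in G^e$ is decidable.
\end{enumerate}
\end{introtheorem}

The field $\bar F(\sigma)$ can be finite over $F$ only if $F=\Q_p$, and its degree is then less than $e$. In particular, for $F=\Fp((t))$ the theory in (3) is $T_e$. We obtain nothing about the theory of $\Fp((t))$ itself.

The role of Jarden's free generators theorem is taken by a freeness property of wild inertia, which has the following consequence.

\begin{introtheorem}\label{T:B}
Let $e\geq2$. There are profinite groups $\mathcal G(e,q)$, indexed by the powers $q$ of $p$ and the same for both choices of $F$, with the following property. For almost all $\sigma\in G^e$ with $\bar F(\sigma)/F$ infinite, $\bar F(\sigma)$ has a finite residue field $\mathbb F_q$ and absolute Galois group $\mathcal G(e,q)$.
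\end{introtheorem}

Section \ref{s:emb} contains the embedding theorem. It lifts maps of RV-structures, as in \cite{Ku94}, while keeping track of the Galois group, as in the embedding lemma for PAC fields \cite[Section 20.2]{FJ}. An essential ingredient is the device of Jahnke and Kartas \cite{JKa} of making a valuation tame by an infinitesimal coarsening. In Section \ref{s:random} we show that the axioms hold almost surely and prove Theorem \ref{T:B}. Theorem \ref{T:A} is proved in Section \ref{s:dec}.

\section{Preliminaries}

\subsection{Valued fields}
For a valued field $(K,v)$ we write $\cO$, $\cM$, $vK$ and $Kv$ for the valuation ring, maximal ideal, value group and residue field. We put $\RV(K)=K^\times/(1+\cM)$, with quotient map $\rv$. An \emph{embedding of RV-structures} is a group embedding that induces an embedding of residue fields and an embedding of ordered value groups. If $K$ is perfect and henselian, then $v$ extends uniquely to $\bar K$, and the absolute Galois group $G_K$ acts on $\RV(\bar K)$. A finite extension of henselian fields is \emph{unramified} if its residue extension is separable of the same degree.

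\begin{definition}
A perfect henselian field $(K,v)$ with a nontrivial dense value group is \emph{almost unramified} if, for every finite extension $M/K$ and every $\gamma>0$, there is a $K$-basis of $M$ which lies in $\cO_M$ and whose discriminant has value less than $\gamma$.
\end{definition}

This is a first order scheme. The next fact is almost purity for the completion of $K$ \cite[Section 6.6]{GR}. In the present form it also follows from Part I of the main theorem of \cite{JKa}, by \L o\'s's theorem.

\begin{fact}\label{F:purity}
Let $K$ be a perfect henselian field of residue characteristic $p$, whose value group is a dense subgroup of $\mathbb R$. If Frobenius is surjective on $\cO/p\cO$, then $K$ is almost unramified.
\end{fact}

\begin{fact}[{\cite[Theorem 24]{Ku04}, \cite{Ku16}}]\label{F:AKE}
Let $(L,\nu)$ be a tame field and $(N,w)$ any valued field extension. If $L\nu$ is existentially closed in $Nw$ and $\nu L$ is existentially closed in $wN$, then $(L,\nu)$ is existentially closed in $(N,w)$.
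\end{fact}

The following is the coarsening argument of \cite{JKa}.

\begin{lemma}\label{L:tame}
Let $(L,v)$ be almost unramified and let $\nu$ be a nontrivial proper coarsening of $v$. Then every finite extension of $(L,\nu)$ is unramified. Hence $(L,\nu)$ is tame, $\nu L$ is divisible and $L\nu$ is perfect.
\end{lemma}
\begin{proof}
The valuation $\nu$ is henselian. Choose $\gamma>0$ in the convex subgroup defining $\nu$. A finite extension $M/L$ has a $\nu$-integral basis whose discriminant is a $\nu$-unit. The lattice that it spans is self-dual for the trace form, so it is the whole valuation ring of $(M,\nu)$. That ring is therefore finite \'etale over the valuation ring of $(L,\nu)$.
\end{proof}

\begin{fact}[\cite{Ku10,Ku19}]\label{F:curves}
Let $A$ be an algebraically closed valued field, and $\cF$ the henselization of a valued function field of transcendence degree one over $A$. For some $x\in\cF$, one of the following holds:
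\begin{enumerate}
\item[(I)] $\cF=A(x)^h$, and $\cF/A$ is immediate;
\item[(V)] $\cF=A(x)^h$, and $v(x)\notin vA$;
\item[(R)] $v(x)=0$, the residue of $x$ is transcendental over $Av$, and $\cF/A(x)^h$ is finite and unramified.
\end{enumerate}
\end{fact}

Case (I) is henselian rationality. In the other cases one chooses $x$ so that $v(x)$ generates $v\cF/vA$, or so that its residue is a separating element, and applies the generalized stability theorem.

\begin{lemma}\label{L:unique}
In cases \textup{(V)} and \textup{(R)}, let $f$ be an embedding of $A$ in a henselian field $\Omega$. Let $\iota:\RV(\cF)\to\RV(\Omega)$ be an embedding extending the one induced by $f$. If $x'\in\Omega$ and $\rv(x')=\iota(\rv x)$, then exactly one embedding $\cF\to\Omega$ extends $f$, induces $\iota$ and sends $x$ to $x'$.
\end{lemma}
\begin{proof}
The value of $\sum a_ix^i$ is $\min_i v(a_ix^i)$, and its leading term is determined by those of $x$ and the $a_i$. The same holds for $x'$. So $x\mapsto x'$ defines an embedding of $A(x)$ inducing $\iota$, which extends uniquely to $A(x)^h$. In case (R), Hensel's lemma gives a unique further extension with the prescribed effect on residue fields. It induces $\iota$ because $v\cF=vA$.
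\end{proof}

\subsection{The theory $T_e$}
Generation of profinite groups is meant topologically. We will use Gasch\"utz's lemma \cite[Section 17.7]{FJ}: if $H$ is generated by $e$ elements, then any generating $e$-tuple of a quotient of $H$ lifts to a generating $e$-tuple of $H$.

\begin{definition}
A profinite group $H$ is \emph{$p$-free of rank $e$} if it is generated by $e$ elements and, for every finite group $B$ with a normal $p$-subgroup $P$, every continuous homomorphism $H\to B/P$ has $|P|^e$ continuous lifts $H\to B$.
\end{definition}

Given any generating $e$-tuple, this says that a lift can take arbitrary values on it, subject only to their classes modulo $P$.

\begin{lemma}\label{L:pfree}
Let $H_1,H_2$ be $p$-free of rank $e$, with generating $e$-tuples $\sigma,\tau$. Suppose there are epimorphisms $H_i\to D$ with pro-$p$ kernels under which $\sigma$ and $\tau$ have the same image. Then $\sigma\mapsto\tau$ extends to an isomorphism $H_1\to H_2$.
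\end{lemma}
\begin{proof}
Let $B$ be a finite quotient of $H_2$, and $P$ the image in $B$ of the kernel of $H_2\to D$. The map $H_1\to D\to B/P$ has a lift sending $\sigma$ to the image of $\tau$. In the limit we get $H_1\to H_2$ with $\sigma\mapsto\tau$. By symmetry it has an inverse.
\end{proof}

\begin{definition}\label{D:Te}
The theory $T_e$ says that $K$ has the characteristic of $F$, that $\varpi\neq0$ and $v(\varpi)>0$ (with $\varpi=p$ if $F=\Q_p$), and that:
\begin{enumerate}
\item[(T1)] $K$ is almost unramified;
\item[(T2)] $G_K$ is $p$-free of rank $e$;
\item[(T3)] if $e=1$, then $Kv$ is pseudo-finite and $vK$ is divisible;
\item[(T4)] if $e\geq2$, then $Kv$ is a model of the theory of finite fields, and $vK$ is regular and $p$-divisible with $(vK:\ell vK)=\ell$ for all primes $\ell\ne p$.
\end{enumerate}
\end{definition}

Here a dense ordered group is \emph{regular} if each nonempty open interval contains an element divisible by any given $n$. Condition (T2) is a recursive first order scheme. Indeed, it says that all finite Galois groups over $K$ are generated by $e$ elements, and that $|P|^e$ distinct lifts exist on a Galois extension of degree bounded in terms of $|B|$ and $e$. The theory of finite fields is decidable \cite{Ax}, so $T_e$ is recursively axiomatized.

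Let $F_0$ be the henselization of $\Q$ or $\Fp(t)$ at $\varpi$. Then $G$ is also the absolute Galois group of $F_0$, and every model of $T_e$ contains $F_0$. We write $F_m$ for the unramified extension of $F_0$ of degree $m$, and $F_0^{ur}$ for their union. We identify roots of unity of order prime to $p$ with their residues, and write $\Fr_q$ for the $q$-power Frobenius. Put $\Zh'(1)=\varprojlim_{p\nmid n}\mu_n$.

Two more facts are needed. The first follows from the embedding lemma \cite[Lemma 20.2.2]{FJ} by back-and-forth.

\begin{fact}\label{F:psf}
Let $k,k'$ be saturated pseudo-finite fields of characteristic $p$ and cardinality $\aleph_1$. Let $\varphi,\varphi'$ be generators of $G_k,G_{k'}$ that agree on $\bar{\mathbb F}_p$. Then some $\bar{\mathbb F}_p$-isomorphism $\bar k\to\bar k'$ carries $\varphi$ to $\varphi'$.
\end{fact}

\begin{fact}[\cite{RZ,We}]\label{F:reg}
The theory of dense regular ordered groups $\Gamma$ with prescribed finite indices $(\Gamma:\ell\Gamma)$ is complete. It eliminates quantifiers once the congruences modulo each $n$ are added to the language.
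\end{fact}

\section{Equivariant embeddings}\label{s:emb}

In this section $K$ and $L$ are $\aleph_1$-saturated almost unramified fields, $H$ is a profinite group identified with both $G_K$ and $G_L$, and
\[\iota:\RV(\bar K)\longrightarrow\RV(\bar L)\]
is an $H$-equivariant isomorphism. A \emph{partial isomorphism} is an $H$-equivariant embedding $f:A\to\bar L$ inducing $\iota$, where $A\subseteq\bar K$ is a countable, nontrivially valued, algebraically closed, $H$-stable subfield.

Let $\nu$ be a nontrivial proper coarsening of $v$ on $\bar L$. Call a valued field extension $(N,w)$ of $(\bar L,\nu)$ \emph{admissible} if $Nw=\bar L\nu$ and it comes with an action of $H$ which extends the action on $\bar L$, preserves $w$, and has open stabilizers.

\begin{lemma}\label{L:descent}
Let $N$ be admissible and let $U\le H$ be an open normal subgroup, with fixed field $M\subseteq\bar L$. Consider a finite system in unknowns $y_1,\dots,y_r$, consisting of polynomial equations over $M$, equations $s(y_a)=y_b$ with $s\in H$, and inequalities $w(y_a/c-1)>0$ with $c\in M^\times$. If it has a solution in $N^U$, then it has one in $(M,\nu)$.
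\end{lemma}
\begin{proof}
Put $N_0=N^H$. By Galois descent $N^U=N_0\otimes_LM$. The residue field of $N_0$ lies in $(\bar L\nu)^H=L\nu$. The group $\nu L$ is divisible and nontrivial, so it is existentially closed in $wN_0$. By Lemma \ref{L:tame} and Fact \ref{F:AKE}, $(L,\nu)$ is existentially closed in $(N_0,w)$.

As $H$ preserves $w$, an element of $N^U$ has positive value exactly when its norm to $N_0$ does. The same is true in $M/L$. Written in a basis of $M/L$, the system thus becomes one quantifier free formula over $(L,\nu)$. It has a solution in $N_0$, and hence in $L$.
\end{proof}

\begin{lemma}\label{L:amalgam}
Let $f:A\to\bar L$ be a partial isomorphism, and let $\cF\subseteq\bar K$ be an $H$-stable henselized function field of transcendence degree one over $A$. There are a coarsening $\nu$, an admissible $(N,w)$, and an equivariant embedding $j:\cF\to N$ extending $f$, with the following property. For every $h\in\cF^\times$ there is $c_h\in\bar L$ such that
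\[\rv(c_h)=\iota(\rv h)\quad\text{and}\quad w(j(h)/c_h-1)>0.\]
\end{lemma}
\begin{proof}
Choose $x$ as in Fact \ref{F:curves}. In each case we will specify a countable set $\Sigma$ of positive values in $v\bar L$. By saturation there is $\varepsilon\in L$ with $0<nv(\varepsilon)<\gamma$ for all $n\geq1$ and $\gamma\in\Sigma$. Let $\nu$ be the coarsening by the convex subgroup generated by $v(\varepsilon)$. Let $(\Omega,w)=(\bar L,\nu)^{\cU}$ be an $|L|^+$-saturated ultrapower, on which $H$ acts coordinatewise.

For an embedding $j:\cF\to\Omega$ extending $f$ and for $s\in H$, put $j_s=s\circ j\circ s^{-1}$. This again extends $f$. We will find $j$ and the $c_h$ such that:
\begin{enumerate}
\item[(a)] $N=\bar L\cdot j(\cF)$ has residue field $\bar L\nu$;
\item[(b)] for every $s$ there is an isomorphism of valued fields $\lambda_s:N\to\bar L\cdot j_s(\cF)$ over $\bar L$ with $\lambda_s\circ j=j_s$.
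\end{enumerate}
This suffices. The automorphism $\lambda_s^{-1}\circ s$ of $N$ preserves $w$, acts as $s$ on $\bar L$, and sends $j(h)$ to $j(sh)$. These automorphisms make $N$ admissible and $j$ equivariant.

\smallskip\noindent
\underline{Case (I).} Let $\Sigma$ consist of the positive values of $f(A)$. Then $f$ is also an embedding into $(\bar L,\nu)$, and we identify $A$ with $f(A)$. The element $x$ is a pseudo-limit of a pseudo-Cauchy sequence $(a_n)_{n<\omega}$ of transcendental type in $A$. By \cite[Theorem 2]{Ka}, there is an embedding of valued fields $j:\cF\to A^{\cU}\subseteq\Omega$ over $A$. Take $c_h\in A$ with $\rv(c_h)=\rv(h)$. Each $j_s$ also has image in $A^{\cU}$, so $j_s(x)$ is a pseudo-limit of $(a_n)$ in $A^{\cU}$.

\begin{claim}
If $x'\in A^{\cU}$ is a pseudo-limit of $(a_n)$, then the valuation on $\bar L(x')$ does not depend on $x'$, and its residue field is $\bar L\nu$.
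\end{claim}

If $(a_n)$ has no pseudo-limit in $\bar L$, this is \cite[Theorem 2]{Ka} again. Otherwise let $b\in\bar L$ be one, and put $\gamma_n=\nu(a_{n+1}-a_n)$. Then $w(x'-b)>\gamma_n$ for all $n$. No $y\in A$ is a pseudo-limit. So for any $\beta\in\nu\bar L\cup\{\infty\}$ exceeding all $\gamma_n$, we have $\nu(y-b)<\beta$ for all $y\in A$. By \L o\'s's theorem, $w(x'-b)<\beta$. Thus $w(x'-b)$ lies outside the divisible group $\nu\bar L$, in a cut independent of $x'$. The claim follows.

Since $\cF=A(x)^h$, passing to henselizations gives (a) and (b).

\smallskip\noindent
\underline{Cases (V) and (R).} Lemma \ref{L:unique} gives an embedding $g:\cF\to\bar L$ which extends $f$ and induces $\iota$. As $\iota$ is equivariant, each $g_s=s\circ g\circ s^{-1}$ induces $\iota$ too. Let $\Sigma$ consist of the positive values of $g(\cF)$ and the finite values
\[v\bigl(g_s(h)/g(h)-1\bigr),\qquad s\in H,\ h\in\cF^\times.\]
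This set is countable because all orbits are finite. Now $g$ is an embedding into $(\bar L,\nu)$, and all the $g_s$ induce the same map $\iota_\nu:\RV(\cF)\to\RV(\bar L,\nu)$. Consequently $\iota_\nu$ is equivariant. Put $c_h=g(h)$.

Let $\Delta\le w\Omega$ be the largest convex subgroup meeting $\nu\bar L$ trivially, and let $w'$ be the corresponding coarsening of $w$. It restricts to $\nu$ on $\bar L$. Choose $\eta\in\Omega$ with $0<w(\eta)\in\Delta$. By Lemma \ref{L:unique} there is an embedding $j:\cF\to\bar L(\eta)^h$ which extends $f$, induces $\iota_\nu$, and satisfies $j(x)=g(x)(1+\eta)$. Since $w(\eta)\notin\nu\bar L$, condition (a) holds. Each $j_s$ also induces $\iota_\nu$, so $j_s(x)=g(x)(1+\eta_s)$ with $w(\eta_s)>0$.

\begin{claim}
$w(\eta_s)\in\Delta$.
\end{claim}

Suppose instead that $w'(\eta_s)>0$. Apply Lemma \ref{L:unique} to $(\Omega,w')$. It gives an embedding $j'$ extending $f$, with $j'(x)=j_s(x)$ and $w'(j'(h)/g(h)-1)>0$ for all $h\neq0$. Then $j'$ induces $\iota_\nu$ for $w$ as well, so $j'=j_s$ by uniqueness. Taking $h=s(x)$ and applying $s^{-1}$, we get $w'(j(x)/g_{s^{-1}}(x)-1)>0$. But $\nu(g_{s^{-1}}(x)/g(x)-1)>0$, so $w'(\eta)>0$. This contradiction proves the claim.

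Thus $w(\eta)$ and $w(\eta_s)$ determine the same cut in $\nu\bar L$. So $\eta\mapsto\eta_s$ defines an isomorphism $\lambda_s:\bar L(\eta)^h\to\bar L(\eta_s)^h$ over $\bar L$. The embeddings $\lambda_s\circ j$ and $j_s$ both induce $\iota_\nu$ and agree on $x$. They are therefore equal, which is (b).
\end{proof}

\begin{theorem}\label{T:emb}
Let $f:A\to\bar L$ be a partial isomorphism and $x\in K$. Then $f$ extends to a partial isomorphism on the algebraic closure of $A(x)$. In particular, $K$ and $L$ are elementarily equivalent over $A\cap K$.
\end{theorem}
\begin{proof}
We may assume $x\notin A$. The algebraic closure $A'$ of $A(x)$ in $\bar K$ is countable and $H$-stable. For $h\in A'$ introduce an unknown $y_h$, ranging over the finite Galois extension of $L$ fixed by the pointwise stabilizer of the orbit of $h$. We want
\begin{gather*}
y_a=f(a)\ \ (a\in A),\qquad y_{h+h'}=y_h+y_{h'},\qquad y_{hh'}=y_hy_{h'},\\
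s(y_h)=y_{sh}\ \ (s\in H),\qquad \rv(y_h)=\iota(\rv h)\ \ (h\neq0).
\end{gather*}
Finite Galois extensions of $L$, with their valuations and Galois actions, are interpretable in $(L,v)$. So these conditions form a countable partial type over $(L,v)$.

A finite part of it involves only elements of some $H$-stable henselized function field $\cF\subseteq A'$. Apply Lemma \ref{L:amalgam}, and replace the conditions on $\rv(y_h)$ by $w(y_h/c_h-1)>0$. The resulting system is solved by $y_h=j(h)$, so by Lemma \ref{L:descent} it has a solution in $(\bar L,\nu)$. As $\nu(y_h/c_h-1)>0$ implies $v(y_h/c_h-1)>0$, this solves the original finite part. By saturation the whole type is realized.

The hypotheses are symmetric in $K$ and $L$. Hence the restrictions of the partial isomorphisms to $H$-fixed points form a back-and-forth system between $K$ and $L$.
\end{proof}

\section{Random automorphisms}\label{s:random}

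For $\sigma\in G^e$ let $\langle\sigma\rangle$ be the closed subgroup it generates. If $E/\Q_p$ has degree $d$, then $\operatorname{Hom}(G_E,\Fp)$ has dimension at least $d+1$. For a finite extension of $\Fp((t))$ this space is infinite. So $\langle\sigma\rangle$ can have finite index only if $F=\Q_p$, and the index is then less than $e$.

\begin{lemma}\label{L:deep}
If $K=\bar F(\sigma)$ is infinite over $F$, then $vK$ is $p$-divisible, $K$ is almost unramified, and $\operatorname{cd}_p G_K\leq1$.
\end{lemma}
\begin{proof}
In characteristic $p$ the field $K$ is perfect, and everything follows from Fact \ref{F:purity} and Artin--Schreier theory. Let $F=\Q_p$. As $G_K$ is finitely generated, $K^\times/K^{\times p}$ is finite.

Suppose $vK$ is not $p$-divisible. Then $K/E$ is tamely ramified for all large finite subextensions $E$ of $K/\Q_p$. The Galois group of the maximal tame extension of $E$ has two generators. By inflation and restriction, the kernel of $E^\times/E^{\times p}\to K^\times/K^{\times p}$ has order at most $p^2$. Since $|E^\times/E^{\times p}|$ is unbounded, this is impossible. So $vK$ is $p$-divisible. In particular $p^\infty$ divides $[K:\Q_p]$, whence $\operatorname{cd}_pG_K\le1$ \cite[Theorem 7.1.8]{NSW}.

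Let $x\in\cO$. Consider the units $1+c^px$, where $c$ runs through elements with infinitely many different values satisfying $0<v(c^p)<v(p)/2$. Two of these units are equal modulo $p$-th powers, say $1+c^px=u^p(1+d^px)$ with $u$ a unit and $v(c)<v(d)$. Then
\[x(c-ud)^p\equiv(u-1)^p\pmod{p\cO},\qquad v(c-ud)=v(c).\]
So $x$ differs from a $p$-th power by an element of value at least $v(p)/2$. Choose $b$ with $v(b^p)=v(p)/p$. Iterating, we find $y_i\in\cO$ with
\[x\equiv\sum_{i<p}(b^iy_i)^p\equiv\Bigl(\sum_{i<p}b^iy_i\Bigr)^p\pmod{p\cO}.\]
Now Fact \ref{F:purity} applies.
\end{proof}

\begin{lemma}\label{L:H1}
Let $U\le G$ be open of index greater than $e$, and $V\ne0$ a finite $\Fp[U]$-module. Then $|H^1(U,V)|>|V|^e$.
\end{lemma}
\begin{proof}
For $F=\Q_p$, the Euler characteristic formula \cite[Theorem 7.3.1]{NSW} gives $|H^1(U,V)|\geq|V|^{(G:U)}$.

In characteristic $p$, let $E$ be the finite separable extension corresponding to $U$, and $d=\dim V$. By Artin--Schreier theory and Hilbert 90, $H^1(U,V)$ is the cokernel of a map $\Psi:E^d\to E^d$ of the form $\Psi(x)=Cx^{(p)}-x$, with $C\in GL_d(E)$. Put $\Lambda_n=(\cM_E^{-n})^d$. For a suitable constant $c$ we have $\Psi(\Lambda_{-c})\subseteq\Lambda_{-c}$, and $\Psi^{-1}(\Lambda_{pn})\subseteq\Lambda_{n+c}$ for all $n\geq0$. So the cokernel has at least $(\Lambda_{pn}:\Lambda_{n+c})$ elements for all large $n$, and is infinite.
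\end{proof}

\begin{proposition}\label{P:free}
For almost all $\sigma\in G^e$, the group $\langle\sigma\rangle$ is open in $G$ or $p$-free of rank $e$.
\end{proposition}
\begin{proof}
Consider a finite group $B$, a normal $p$-subgroup $P$ and a tuple $b\in B^e$. Let $X$ be the set of $\sigma$ for which $\sigma\mapsto b$ extends to a continuous homomorphism $\langle\sigma\rangle\to B$. It is open. Let $Y$ be the set of $\sigma$ for which $\langle\sigma\rangle$ has infinite index and $\sigma\mapsto bP$ extends to $\langle\sigma\rangle\to B/P$. There are countably many triples $(B,P,b)$, so it suffices to show that $Y\setminus X$ is null. Replacing $B$ by $\langle b\rangle$ and inducting on $|P|$, we may assume that $b$ generates $B$ and that $P$ is a minimal normal subgroup. Then $P$ is a simple $\Fp[B/P]$-module.

Let $W_1\geq W_2\geq\cdots$ be open normal subgroups of $G$ with trivial intersection. Fix $\sigma\in Y$ and put $U_n=\langle\sigma\rangle W_n$. By Lemma \ref{L:deep}, the map $\langle\sigma\rangle\to B/P$ has some lift to $B$. For all large $n$ this lift extends to a homomorphism $\beta:U_n\to B$ trivial on $W_n$, and $(G:U_n)>e$.

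View $P$ as a simple $U_n$-module through $\beta$. The group $U_n/W_n$ has $e$ generators, so at most $|P|^e$ cocycles $U_n\to P$ vanish on $W_n$. By Lemma \ref{L:H1}, some cocycle $c$ does not. Its restriction to $W_n$ is a nonzero $U_n$-equivariant homomorphism, and so is onto $P$.

If $\sigma'$ is uniformly distributed in the coset $W_n^e\sigma$, then $(c(\sigma'_i))_i$ is uniformly distributed in $P^e$. With probability $|P|^{-e}$, the homomorphism $u\mapsto c(u)\beta(u)$ therefore sends $\sigma'$ to $b$. We have shown that, for $\sigma\in Y$ and all large $n$, the set $X$ has relative measure at least $|P|^{-e}$ in $W_n^e\sigma$. By L\'evy's zero-one law these relative measures tend to $0$ for almost all $\sigma\notin X$. Hence $Y\setminus X$ is null.
\end{proof}

\begin{proposition}\label{P:axioms}
For almost all $\sigma\in G^e$, the field $\bar F(\sigma)$ is finite over $F$ or is a model of $T_e$.
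\end{proposition}
\begin{proof}
Let $K=\bar F(\sigma)$ be infinite over $F$. Lemma \ref{L:deep} and Proposition \ref{P:free} give (T1), (T2) and the $p$-divisibility of $vK$. Being a dense subgroup of $\Q$, the group $vK$ is regular. Let $d_i\in\Zh=\Gal(\bar{\mathbb F}_p/\Fp)$ be the image of $\sigma_i$.

Suppose $e=1$. Almost surely $d_1$ has no zero $\ell$-adic component. Since $\sum1/\ell$ diverges, it is also almost surely divisible by infinitely many primes. Then $Kv$ is an infinite algebraic extension of $\Fp$ with Galois group $\Zh$, so it is pseudo-finite. The procyclic group $G_K$ maps onto $G_{Kv}\cong\Zh$, so its inertia group is trivial. Hence $vK$ is divisible.

Suppose $e\geq2$. The $d_i$ generate $m\Zh$ with probability $m^{-e}/\zeta(e)$. These probabilities sum to $1$, so $Kv$ is almost surely finite. Fix $\ell\neq p$. The action on the $\ell$-power roots of $\varpi$ and on $\bar{\mathbb F}_p$ gives an epimorphism $G\to\Z_\ell(1)\rtimes\Zh$. Let $(x_i,d_i)$ be the image of $\sigma_i$. The commutator of $\sigma_1$ and $\sigma_2$ maps to
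\[(1-p^{d_2})x_1-(1-p^{d_1})x_2\in\Z_\ell(1).\]
Almost surely $p^{d_2}\neq1$ in $\Z_\ell$, and $x_1$ is independent of the other entries. So this element is almost surely nonzero. Then the inertia group of $K$ moves some $\ell$-power root of $\varpi$, and $vK$ is not $\ell$-divisible. As $vK\subseteq\Q$, we get $(vK:\ell vK)=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $K\models T_e$ have residue field $\mathbb F_q$. By (T4), the quotient of $G_K$ by wild inertia is $\Zh'(1)\rtimes\Zh$, with the generator of $\Zh$ acting by $q$. If $L$ is another such field, of either characteristic, Gasch\"utz's lemma gives generating $e$-tuples of $G_K$ and $G_L$ with the same image in this group. By Lemma \ref{L:pfree}, $G_K\cong G_L$. Now apply Proposition \ref{P:axioms}.
\end{proof}

\begin{example}\label{E:defect}
For $e\geq2$ no model $K$ of $T_e$ is tame. By (T2) it has $(p^e-1)/(p-1)$ cyclic extensions of degree $p$, of which exactly one is unramified. The others are immediate, since $vK$ is $p$-divisible and $Kv$ is perfect.
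\end{example}

\section{Deciding the almost sure theory}\label{s:dec}

We first put Theorem \ref{T:emb} in a form adapted to $T_e$. A \emph{system of roots} of $\pi$ is a compatible family $(\pi^{1/n})_{p\nmid n}$.

\begin{proposition}\label{P:compare}
Let $K,L\models T_e$ be saturated of cardinality $\aleph_1$, with residue fields $k,k'$. Fix embeddings of $\bar F_0$ in $\bar K$ and $\bar L$ over $F_0$, and generating $e$-tuples $\sigma$ of $G_K$ and $\tau$ of $G_L$. Suppose that:
\begin{enumerate}
\item $\sigma$ and $\tau$ agree on $\bar F_0$;
\item some $\bar{\mathbb F}_p$-isomorphism $\bar k\to\bar k'$ carries $\sigma$ to $\tau$;
\item if $e\geq2$, there are $\pi\in K^\times$ and $\pi'\in L^\times$, with systems of roots, such that $v(\pi)\notin\ell vK$ for all $\ell\neq p$ and, for all $i$ and $n$,
\[\sigma_i(\pi^{1/n})/\pi^{1/n}=\tau_i(\pi'^{1/n})/\pi'^{1/n}.\]
\end{enumerate}
Then $K\equiv L$.
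\end{proposition}
\begin{proof}
Identify $\bar k$ with $\bar k'$ by (2). Assume first that $e\geq2$.

\smallskip\noindent
\underline{The Galois groups.} The action on the roots of $\pi$ and on $\bar k$ gives an epimorphism $G_K\to\Zh'(1)\rtimes G_k$, whose kernel is wild inertia. The analogous map for $L$ and $\pi'$ sends $\tau$ to the image of $\sigma$, so it is onto as well. Thus inertia moves $\pi'^{1/\ell}$, and $v(\pi')\notin\ell vL$ for all $\ell\ne p$. The kernel of the second map is then also wild inertia. By Lemma \ref{L:pfree} we may identify $G_K$ and $G_L$ with one group $H$, in such a way that $\sigma=\tau$. The two actions of $H$ on $\bar F_0$ coincide, as do those on $\bar k$. The Kummer cocycles of $\pi$ and $\pi'$ coincide too.

\smallskip\noindent
\underline{The value groups.} Let $p\nmid n$ and $v(\varpi)\equiv rv(\pi)\bmod nvK$. An element of inertia which multiplies $\pi^{1/n}$ by $z$ multiplies $\varpi^{1/n}$ by $z^r$. Comparing with $L$ gives $v(\varpi)\equiv rv(\pi')\bmod nvL$.

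By saturation, choose $\gamma\in vK$ exceeding $\Z v(\varpi)$ and congruent to $v(\pi)$ modulo every $n$. Choose $\gamma'\in vL$ in the same way for $\pi'$. By Fact \ref{F:reg}, the pairs $(v(\varpi),\gamma)$ and $(v(\varpi),\gamma')$ have the same type. So we may identify $vK$ and $vL$ with one group $\Gamma$, preserving $v(\varpi)$, in such a way that $v(\pi)-v(\pi')\in n\Gamma$ for all $n$.

\smallskip\noindent
\underline{The RV-structures.} Let $W$ be the group of pairs $(x,x')\in\RV(\bar K)\times\RV(\bar L)$ with $v(x)=v(x')$, modulo the diagonal copy of $\bar k^\times$. It is an $H$-module and an extension of $\Gamma_\Q=\Gamma\otimes\Q$ by $\bar k^\times$. The class $[x,x']$ is $H$-invariant exactly when $s(x)/x=s(x')/x'$ for all $s\in H$.

The image of $W^H$ in $\Gamma_\Q$ contains $\Gamma$. It also contains $v(\pi)/n$ for $p\nmid n$: use the leading terms of $\pi^{1/n}$ and $y\pi'^{1/n}$, for a suitable $y\in L$. By (T4) these elements generate $\Gamma_\Q$. So we have an exact sequence
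\[1\longrightarrow k^\times\longrightarrow W^H\longrightarrow\Gamma_\Q\longrightarrow0.\]
Compatible rational powers of $\varpi$ in $\bar F_0$ give a section over $\Q v(\varpi)$. The group $k^\times$ is $\aleph_1$-saturated, hence pure injective, so the sequence also splits over a $\Q$-linear complement of $\Q v(\varpi)$. Write the resulting section as $\delta\mapsto[x_\delta,x'_\delta]$. Then
\[\iota(\lambda x_\delta)=\lambda x'_\delta\qquad(\lambda\in\bar k^\times)\]
defines an $H$-equivariant isomorphism $\RV(\bar K)\to\RV(\bar L)$ which is the identity on $\RV(\bar F_0)$. The identity of $\bar F_0$ is a partial isomorphism for $\iota$, and Theorem \ref{T:emb} applies.

\smallskip
If $e=1$, then $G_K=G_k=G_L$, because a procyclic group mapping onto $\Zh$ maps isomorphically. The value groups are divisible, so they are isomorphic over $v(\varpi)$ and $\Gamma_\Q=\Gamma$. The last step then goes through without $\pi$.
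\end{proof}

\begin{definition}
Let $N/F_0$ be a finite Galois extension and $s\in\Gal(N/F_0)^e$. Suppose the fixed field $N(s)$ has degree at least $e$ over $F_0$. The \emph{basic sentence} $\chi(N,s)$ says of a model $K$ of $T_e$ that the image of $G_K$ in $\Gal(N/F_0)$ is conjugate to $\langle s\rangle$ and, if $e\geq2$, that $Kv$ has the same number of elements as the residue field of $N(s)$.
\end{definition}

The first clause says that $N(s)$ embeds in $K$ over $F_0$ and that no larger subfield of $N$ containing it does. By Krasner's lemma, each of these fields is generated by a root of a polynomial over $\Q$ or $\Fp(t)$ that is irreducible over $F_0$. So the clause is first order. Decomposition groups and residue degrees in finite Galois extensions of these global fields are computable, so the basic sentences can be listed effectively.

\begin{lemma}\label{L:positive}
Each basic sentence holds in $\bar F(\sigma)$, with $\bar F(\sigma)\models T_e$, for a set of $\sigma$ of positive measure.
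\end{lemma}
\begin{proof}
The tuples $\sigma$ that restrict to $s$ form a nonempty open set. For them $\bar F(\sigma)$ has degree at least $e$ over $F$, so it is infinite over $F$. By Proposition \ref{P:axioms} it is almost surely a model of $T_e$. This settles the case $e=1$.

Let $e\geq2$, and let $m$ and $f$ be the residue degrees of $N(s)$ and $N$. We need the images of the $\sigma_i$ in $\Zh$ to generate $m\Zh$. At a prime $\ell$ dividing $f/m$ this is automatic. At any other prime it has conditional probability $1-\ell^{-e}$, and these events are independent. So the conditional probability is at least $1/\zeta(e)$.
\end{proof}

\begin{proposition}\label{P:dense}
If a sentence $\psi$ is consistent with $T_e$, then $T_e\cup\{\chi\}\vdash\psi$ for some basic sentence $\chi$.
\end{proposition}
\begin{proof}
The statement is arithmetical, so by absoluteness we may assume the continuum hypothesis. Let $K\models T_e\cup\{\psi\}$ be saturated of cardinality $\aleph_1$, with residue field $k$. Fix an embedding $\bar F_0\subseteq\bar K$ and a generating $e$-tuple $\sigma$ of $G_K$. Let $E_1\subseteq E_2\subseteq\cdots$ be finite Galois extensions exhausting the separable closure of $F_0$.

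Assume first that $e\geq2$. Let $\varphi$ generate $G_k$, taking $\varphi$ to be Frobenius if $k$ is finite. Then $\sigma_i$ acts on $\bar k$ as $\varphi^{a_i}$, where the $a_i$ generate $\Zh$. By saturation there is $\pi\in K$ with $v(\pi)\notin\ell vK$ for all $\ell\neq p$. Fix systems of roots of $\pi$ and $\varpi$, and put
\[z_{i,n}=\sigma_i(\pi^{1/n})/\pi^{1/n}\in\mu_n.\]

\smallskip\noindent
\underline{Construction of $\chi_j$.} Choose $n=n_j$ prime to $p$ and $f=f_j$ such that:
\begin{itemize}
\item $n$ is divisible by the prime-to-$p$ part of $j!$, and $f$ is divisible by $j!$;
\item $F_f(\varpi^{1/n})$ contains the maximal tame subextension of $E_j$, and $\mu_n\subseteq F_f$.
\end{itemize}
Choose $q=q_j=p^m$ such that $\varphi$ acts on $\mathbb F_{p^f}$ as $\Fr_q$. We take $q=|k|$ if $k$ is finite, and $m\geq j$ otherwise. Choose $r\geq e$, prime to $p$, with $v(\varpi)\equiv rv(\pi)\bmod nvK$.

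For a suitable $y\in K$, the element $\varpi^{1/n}/\bigl((\pi^{1/n})^ry\bigr)$ is a unit. Its residue $u_0$ satisfies $u_0^n\in k$, so $\varphi(u_0)/u_0\in\mu_n$. Choose $u\in\bar{\mathbb F}_p^\times$ with $u^{q-1}=\varphi(u_0)/u_0$. Then $u^n\in\mathbb F_q$. Since $\varphi$ and $\Fr_q$ agree on $\mu_n$, the cocycle relation gives
\[\Fr_q^a(u)/u=\varphi^a(u_0)/u_0\qquad\text{for all }a\in\Zh.\]

Let $\Pi=\Pi_j\in\bar F_0$ satisfy $\Pi^r=\varpi^{1/n}/u$. Then $\Pi^{rn}=\varpi/u^n$ is a uniformizer of $F_m$. So $M=F_0^{ur}(\Pi)$ is a tame Galois extension of $F_0$, and it has automorphisms $s_i$ with
\[s_i|_{F_0^{ur}}=\Fr_q^{a_i},\qquad s_i(\Pi)=z_{i,n}\Pi.\]
They agree with the $\sigma_i$ on $F_f$. They also agree on $\varpi^{1/n}$, because
\[\frac{s_i(\varpi^{1/n})}{\varpi^{1/n}}=\frac{\Fr_q^{a_i}(u)}{u}\,z_{i,n}^r=\frac{\sigma_i(u_0)}{u_0}\,z_{i,n}^r=\frac{\sigma_i(\varpi^{1/n})}{\varpi^{1/n}}.\]
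Hence $s_i$ and $\sigma_i$ agree on $E_j\cap M$, and $s_i$ extends to an automorphism of $E_jM$ equal to $\sigma_i$ on $E_j$.

Let $N_j\subseteq E_jM$ be a finite Galois extension of $F_0$ containing $E_j$, $F_{mf}$ and $\Pi$. Let $s^{(j)}$ be the restriction of $(s_i)_i$ to $N_j$. Its fixed field has residue field $\mathbb F_q$. That field contains $\Pi^n$, so its degree over $F_0$ is at least $r\geq e$. Thus $\chi_j=\chi(N_j,s^{(j)})$ is a basic sentence.

\smallskip\noindent
\underline{Passing to the limit.} Suppose that for each $j$ there is a countable model $L_j$ of $T_e\cup\{\chi_j,\neg\psi\}$. By Gasch\"utz's lemma, for a suitable embedding $\bar F_0\subseteq\bar L_j$, some generating tuple $\tau^{(j)}$ of $G_{L_j}$ restricts to $s^{(j)}$.

Let $L$ be a nonprincipal ultraproduct of the $L_j$. It is saturated of cardinality $\aleph_1$. The $\tau^{(j)}$ induce a generating tuple $\tau$ of $G_L$, since each finite Galois extension of $L$ is an ultraproduct of finite Galois extensions of the $L_j$. We check the hypotheses of Proposition \ref{P:compare}.

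Condition (1) holds because $s^{(j)}$ agrees with $\sigma$ on $E_j$.

The residue field $k'$ of $L$ is the ultraproduct of the $\mathbb F_{q_j}$. The $\Fr_{q_j}$ induce a generator $\varphi'$ of $G_{k'}$, which agrees with $\varphi$ on $\bar{\mathbb F}_p$. On the extension of $\mathbb F_{q_j}$ of degree $f_j$, the automorphism $\tau_i^{(j)}$ acts as $\Fr_{q_j}^{a_i}$. Hence $\tau_i$ acts on $\bar k'$ as $\varphi'^{a_i}$. If $k$ is finite then $k'=k$ and (2) is clear. Otherwise $k'$ is pseudo-finite, and (2) follows from Fact \ref{F:psf}.

For (3), let $\pi'\in L$ be the class of $(\Pi_j^{n_j})_j$, and let $\pi'^{1/n}$ be the class of $(\Pi_j^{n_j/n})_j$. Then $\tau_i$ multiplies $\pi'^{1/n}$ by $z_{i,n}$, as required.

So $K\equiv L$, although $K\models\psi$ and $L\models\neg\psi$. This is a contradiction.

\smallskip
If $e=1$, take $\chi_j=\chi(E_j,\sigma|_{E_j})$ and form $L$ and $\tau$ in the same way. Condition (1) holds as before. Condition (2) follows from Fact \ref{F:psf}, applied to the restrictions of $\sigma$ and $\tau$ to the residue fields.
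\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
If $T_e\vdash\psi$, then $\psi$ holds in almost all $\bar F(\sigma)$ of infinite degree, by Proposition \ref{P:axioms}. If $T_e\nvdash\psi$, then $T_e\cup\{\chi\}\vdash\neg\psi$ for some basic $\chi$, by Proposition \ref{P:dense}. By Lemma \ref{L:positive}, $\psi$ then fails on a set of positive measure consisting of fields of infinite degree. This proves (1).

To decide whether $T_e\vdash\psi$, search simultaneously for a proof of $\psi$ from $T_e$ and for a proof of $\neg\psi$ from $T_e$ and some basic sentence. One of the searches ends, by Proposition \ref{P:dense}. They cannot both succeed, since every basic sentence is consistent with $T_e$ by Lemma \ref{L:positive}. This proves (2).

For $F=\Fp((t))$, statement (3) follows at once. For $F=\Q_p$, let $\mathcal E$ be the set of finite extensions $E$ such that $\bar F(\sigma)=E$ with positive probability. They all have degree less than $e$, so $\mathcal E$ is finite. A sentence holds almost surely exactly when it follows from $T_e$ and holds in every $E\in\mathcal E$. Each finite extension of $\Q_p$ has a decidable theory \cite{PR}, and (3) follows.
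\end{proof}

\begin{remark}
The algorithm for $T_e$ is uniform in $e$. For $F=\Q_p$, the algorithm in (3) also uses the finite set $\mathcal E$, which we have not computed.
\end{remark}

\begin{remark}
Over $\Q$, the probability of any sentence is rational \cite{JKi}. This fails over $F$. For $e=2$, the residue field of $\bar F(\sigma)$ is $\Fp$ with probability $1/\zeta(2)$, which is transcendental.
\end{remark}

\end{document}
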